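\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ridgy Lagrangians with prescribed tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $C^0$-small ridgy isotopy can bring the tangent planes of a closed Lagrangian submanifold arbitrarily close to any field of Lagrangian planes, whatever its homotopy class. More generally, every formal ridgy Lagrangian is approximated by genuine ones. This extends the Ridgification Theorem of \'Alvarez-Gavela, Eliashberg and Nadler from transversality to arbitrary open conditions on tangent planes. We also show that in every dimension ridges of the maximal order can be unavoidable.
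\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Throughout, $L$ is a closed Lagrangian submanifold of dimension $n\ge1$ in a symplectic manifold $(M,\omega)$. We ask which positions its tangent planes can be made to occupy once $L$ is allowed to acquire ridges. A first answer is the Ridgification Theorem of \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN}: a $C^0$-small ridgy isotopy makes them transverse to any given Lagrangian distribution $\gamma$. That theorem is an input to the arborealization of polarized Weinstein manifolds \cite{AGENb}.

Transversality to $\gamma$ is satisfied by almost every plane. Here we treat all open conditions, however restrictive. Theorem \ref{thm:field} confines the tangent planes to an arbitrarily small neighborhood of any Lagrangian plane field. In particular their angle with $\gamma$ can be made as close to $\pi/2$ as we like. Theorem \ref{thm:tectonic} allows the field to jump in the way the tangent planes of a ridgy Lagrangian do, and this leads to a necessary and sufficient criterion, Corollary \ref{cor:iff}. No homotopical hypothesis appears in these results, and the deformations are the same ridgy isotopies as in \cite{AGEN}.

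\subsection{Ridgy isotopies and tectonic fields}

Our conventions are $\omega=dp\wedge dq$, $\iota_{X_H}\omega=dH$ and $t^+=\max(t,0)$. We fix a metric on $M$ compatible with $\omega$ and a Weinstein neighborhood of $L$. The bundle of Lagrangian planes in $TM$ is denoted by $\cL(M)$. The angle $\angle(P,Q)$ between two planes is the smallest angle between nonzero vectors in them.

Put $R=\{pq=0,\ p,q\ge0\}\subset T^*\R$ and $R_{k,n}=R^k\times\R^{n-k}\subset T^*\R^n$. Following \cite{AGEN}, a \emph{ridgy Lagrangian} is a closed subset of $M$ whose germ at each of its points is symplectomorphic to that of some $R_{k,n}$ at the origin. The number $k$ is the \emph{order} of the point, and the points of a given order form a \emph{stratum}. At a point of order $k$ there are $2^k$ \emph{tangent planes}, one for each Lagrangian quadrant of the model. Given $\cR\subset\cL(M)$, a ridgy Lagrangian is \emph{$\cR$-directed} if all its tangent planes lie in $\cR$.

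\begin{definition}
An \emph{earthquake function} on $L$ is a function
\begin{equation}\label{eq:quake}
\Phi=f+\tfrac12\sum_{j=1}^m(\phi_j^+)^2,
\end{equation}
where $f$ and the $\phi_j$ are smooth, and at every point the differentials of those $\phi_j$ which vanish there are linearly independent. A \emph{ridgy isotopy} $L_t$ of $L$ consists of the graphs of $t\,d\Phi$, $0\le t\le 1$, followed by a compactly supported Hamiltonian isotopy. We denote its endpoint by $L_1$. Its \emph{size} is the largest distance by which a point of $L$ is displaced, the points moving along the cotangent fibres during the first stage.
\end{definition}

Using the vanishing $\phi_j$ as coordinates, one sees that the graph of $d\Phi$ is ridgy and that their number is the order. In \cite{AGEN} the term $f$ is absent and each $(\phi_j^+)^2$ is cut off near $\{\phi_j=0\}$. This changes $\Phi$ by a smooth function, which can be absorbed in the Hamiltonian isotopy. With thin cut-offs the effect on the size is arbitrarily small, so the two definitions are interchangeable.

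Call $e\in\{0,1\}^m$ \emph{admissible} for $(t_1,\dots,t_m)\in\R^m$ if $e_j=1$ whenever $t_j>0$ and $e_j=0$ whenever $t_j<0$. The Levi-Civita connection of a metric on $L$ identifies the tangent spaces of $T^*L$ symplectically with $TL\oplus T^*L$. The tangent planes to the graph of $d\Phi$ over $x$ are then the graphs of the quadratic forms
\begin{equation}\label{eq:planes}
B_0+\sum_j e_j\,d\phi_j^2,\qquad e\text{ admissible for }(\phi_j(x))_j,
\end{equation}
where $B_0=\nabla df+\sum_j\phi_j^+\nabla d\phi_j$ is continuous. The formal counterpart of a ridgy Lagrangian is obtained by forgetting how $B_0$, $\phi_j$ and $d\phi_j$ are related.

\begin{definition}
A \emph{tectonic field} in a symplectic vector bundle over $L$ consists of a Lagrangian subbundle $\tau$, functions $\psi_1,\dots,\psi_m$ on $L$, and sections $\ell_1,\dots,\ell_m$ with $\omega(\ell_i,\ell_j)=0$, all of them continuous. For $b\in\R^m$ define the symplectic automorphism
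\[
S(b)v=v+\sum_j b_j\,\omega(\ell_j,v)\,\ell_j,
\]
and note that $S(b)S(b')=S(b+b')$. The \emph{planes} of the field at $x$ are the $S(e)\tau_x$ with $e$ admissible for $(\psi_j(x))_j$. A tectonic field \emph{along $L$} is one in $TM|_L$.
\end{definition}

By \eqref{eq:planes}, the tangent planes at the end of a ridgy isotopy form a tectonic field in the pullback of $TM$ under the parametrization $L\to L_1$. The tectonic fields of \cite{AGEN} are also a special case. There the $\ell_j$ are covectors on $L$, and $\tau$ is the graph of the continuous field of forms which remains after the jumps $\ell_j^2$ are subtracted.

\subsection{Main results}

\begin{theorem}\label{thm:field}
Let $\tau$ be any continuous field of Lagrangian planes along $L$, and let $\cR\subset\cL(M)$ be an open set containing it. Then $L$ admits ridgy isotopies of arbitrarily small size such that $L_1$ is $\cR$-directed.
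\end{theorem}

Taking $\tau=\gamma^\perp$ gives the Ridgification Theorem with the optimal angle.

\begin{corollary}
For any continuous Lagrangian distribution $\gamma$ and any $\ve>0$ there is a ridgy isotopy of size less than $\ve$ such that $\angle(P,\gamma)>\pi/2-\ve$ for every tangent plane $P$ of $L_1$.
\end{corollary}

Theorem \ref{thm:field} is the case $m=0$ of our general result.

\begin{theorem}\label{thm:tectonic}
Let $\cR\subset\cL(M)$ be an open set which contains all the planes of some tectonic field along $L$. Then $L$ admits ridgy isotopies of arbitrarily small size such that $L_1$ is $\cR$-directed.
\end{theorem}

\begin{corollary}\label{cor:iff}
For a compact set $\mathcal K\subset\cL(M)|_L$ the following are equivalent.
\begin{enumerate}
\item For every neighborhood $\cR$ of $\mathcal K$ in $\cL(M)$ there are ridgy isotopies of arbitrarily small size such that $L_1$ is $\cR$-directed.
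\item Every neighborhood of $\mathcal K$ contains all the planes of some tectonic field along $L$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:rel}
We also prove both theorems relative to a closed set $A\subset L$: if $\tau=TL$ and all the $\ell_j$ vanish near $A$, then the isotopy can be taken to fix $L$ near $A$. We do not consider the collared setting of \cite[Section 5]{AGEN}, in which $L$ has corners.
\end{remark}

Our constructions use ridges of all orders up to $n$. This cannot be improved, even for plain transversality.

\begin{theorem}\label{thm:order}
Let $\gamma$ be a Lagrangian distribution on $M$. Suppose that a ridgy isotopy, of any size, ends at $L_1\pitchfork\gamma$, and that $L_1$ has no point of order greater than $k$. Then
\[
TL\oplus\R^k\cong\gamma|_L\oplus E
\]
for a vector bundle $E$ of rank $k$. Moreover, for every $n$ there are $L$, $M$ and $\gamma$ with $\dim(TL\cap\gamma)\le1$ everywhere for which this forces $k\geq n$.
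\end{theorem}

\subsection{Relation to wrinkling and jiggling}

Eliashberg and Mishachev \cite{EM09} proved that any homotopy of the Gauss map of a submanifold is approximated by a family of wrinkled embeddings. \'Alvarez-Gavela \cite[Theorem 5.1]{AG} proved the Lagrangian analogue, and del Pino and Toussaint \cite{PT} a version for higher jets. These are the closest predecessors of Theorem \ref{thm:field}. They approximate plane fields which are homotopic to the Gauss map. The theorem of \cite{AGEN} has no such restriction, but its conclusion is only transversality. Theorem \ref{thm:field} gives approximation without the restriction. Its proof uses neither wrinkling nor the Ridgification Theorem.

Another h-principle free of homotopical hypotheses is Thurston's jiggling lemma \cite{Th}, which Fokma, del Pino and Toussaint \cite{FPT} extended to open and fibrewise dense first order relations. The conditions considered here need not be dense, and cannot in general be achieved by tilting the tangent planes slightly. We nevertheless start from a general position lemma in that spirit, Lemma \ref{lem:gp}, proved with oscillations of the kind used in convex integration \cite{Gr}. We apply it once, on a universal manifold, to obtain transversality with an angle which depends only on $n$. Since this angle does not depend on the metric, we may then choose a metric in which uniform transversality to $\tau^\perp$ means closeness to $\tau$.

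The prototype of Theorem \ref{thm:order} is the observation in \cite{AG} that $\gamma$ is stably trivial along a Lagrangian sphere which has only fold tangencies.

\subsection{Structure of the article}

Section \ref{sec:uniform} establishes uniform transversality, from which Theorem \ref{thm:field} is deduced in Section \ref{sec:field}. In Section \ref{sec:tectonic} we create ridges with prescribed jumps and prove Theorem \ref{thm:tectonic} and Corollary \ref{cor:iff}. Section \ref{sec:order} proves Theorem \ref{thm:order}.

\section{Uniform transversality}\label{sec:uniform}

\subsection{Earthquake data}

It is convenient to postpone the independence condition on the $d\phi_j$. A \emph{datum} on a closed manifold $Y$ is any finite list $\Psi=(f;\phi_1,\dots,\phi_m)$ of smooth functions. Put $\Psi_e=f+\frac12\sum e_j\phi_j^2$. We call $\Psi_e$ a \emph{branch at $y$} if $e$ is admissible for $(\phi_j(y))_j$. Let $J_y\Psi$ be the set of $2$-jets at $y$ of the branches at $y$, and let $J\Psi=\bigcup_yJ_y\Psi\subset J^2Y$. This set is compact, because each $e$ is admissible over a closed set. Fix a norm on the vector bundle $J^2Y$ and let $\|\Psi\|$ be its maximum on $J\Psi$. We use three operations.

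\begin{itemize}
\item[(D1)] Data are added by adding the functions $f$ and concatenating the lists. Put $a\Psi=(af;\sqrt a\,\phi_j)$ for $a\ge0$, and $-\Psi=(-f-\frac12\sum\phi_j^2;-\phi_j)$. Then $J_y(\Psi+\Psi')=J_y\Psi+J_y\Psi'$, and $J_y(a\Psi)=aJ_y\Psi$ for all $a\in\R$.
\item[(D2)] For a smooth function $\chi\ge0$ put $\chi^2\Psi=(\chi^2f;\chi\phi_j)$. Its jets are those of $\chi^2$ times the branches of $\Psi$. This is true also at the zeros of $\chi$, where the $2$-jet of $\chi^2$ vanishes.
\item[(D3)] If $J\Psi$ lies in an open set, it still does after small constants are subtracted from the $\phi_j$. By Sard's theorem these constants can be chosen positive and such that \eqref{eq:quake} becomes an earthquake function $\Phi$. The forms \eqref{eq:planes} are then the covariant Hessians of the branches.
\end{itemize}

\subsection{General position}

Call $\Sigma\subset J^2Y$ \emph{thin} if it is closed and meets every fibre of $J^2Y\to J^1Y$ in a nowhere dense set. Thinness is preserved by finite unions and by translation by continuous sections of $J^2Y$.

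\begin{lemma}\label{lem:gp}
If $\Sigma$ is thin, there are data $\Psi$ of arbitrarily small norm with $J\Psi\cap\Sigma=\varnothing$.
\end{lemma}

\begin{proof}
Call a compact set $K\subset Y$ \emph{good} if the conclusion holds over $K$ for every thin set. Suppose that $K$ is good and that $\Psi_0$ is any datum. The set $\bigcup_e(\Sigma-j^2(\Psi_0)_e)$ is thin, so
\begin{equation}\label{eq:correct}
J(\Psi_0+\Psi)\text{ avoids $\Sigma$ over $K$ for some $\Psi$ of arbitrarily small norm.}
\end{equation}
Avoidance over a compact set survives the addition of small data. Hence finite unions of good sets are good.

We show by induction on $k$ that compact subsets of $k$-dimensional submanifolds are good. A point is good: take a small smooth function with zero $1$-jet and suitable Hessian there. For the inductive step we may assume that $K=[0,1]^k\subset\R^k\subset\R^d$ in a chart of $Y$, with $k\ge1$. We regard quadratic forms on $\R^d$ as $2$-jets with zero $1$-jet. Choose linear forms $l_i$ on $\R^d$, none identically zero on $\R^k$, whose squares are a basis of the quadratic forms. Let $\ve>0$.

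\emph{Step 1: coefficients.} For each choice of signs, $a\mapsto\sum\pm a_il_i^2$ is a linear isomorphism onto the quadratic forms. So at each point of $K$ there is a vector $a$ with $|a|<\ve$ for which all these forms avoid $\Sigma$. The same $a$ works nearby. We can therefore subdivide $K$ into cubes $Q$, and find vectors $a^Q$ with $|a^Q|<\ve$ and a number $0<\eta<\ve$, such that over $Q$ all the forms $\sum\pm a_i^Ql_i^2$ are at distance greater than $2\eta$ from $\Sigma$.

\emph{Step 2: the faces of the cubes.} Let $\mathcal F$ be the finite set of forms $\sum_i s_ia_i^Ql_i^2$, with $Q$ arbitrary and $s_i\in\{0,\pm1\}$. By induction the union of the boundaries of the cubes is good. So there is a datum $\Psi_1$ with $\|\Psi_1\|<\eta$ such that $J\Psi_1+\mathcal F$ avoids $\Sigma$ over this union, and hence over a compact neighborhood $W$ of it in $K$.

\emph{Step 3: oscillation.} Using (D1), regard
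\[
P(t,s)=\tfrac12\Big[((t+2s)^+)^2-2((t+s)^+)^2+2((t-s)^+)^2-((t-2s)^+)^2\Big]
\]
as a datum on the half-plane $s\ge0$. Its branches are homogeneous quadratic polynomials with $|\partial_t^2|\le3$. Off the lines $t=cs$, $c\in\{\pm1,\pm2\}$, there is a single branch. It is zero if $|t|>2s$, and has $\partial_t^2=\pm1$ if $|t|<2s$.

Choose cut-off functions $\rho_Q,\chi_Q$ with values in $[0,1]$, supported near $K$ in $\operatorname{int}Q\times\R^{d-k}$, such that $\rho_Q=1$ on $Q\setminus W$ and $\chi_Q=1$ on the support of $\rho_Q$. For $\delta>0$ put
\[
\Psi_2=\sum_Q\chi_Q^2\sum_i a_i^Q\sum_\mu P(l_i-4\mu\delta,\ \delta\rho_Q),
\]
where $\mu$ runs over the finitely many integers such that $|l_i-4\mu\delta|\le2\delta$ somewhere on the support of $\chi_Q$. At a given point at most one $Q$, and for each $i$ at most two values of $\mu$, contribute nonzero jets. Both arguments of $P$ are then $O(\delta)$, so each contribution is $\chi_Q^2a_i^Q(\partial_t^2P_e)\,l_i^2+O(\delta)$. Thus $\|\Psi_2\|\le C\ve+O(\delta)$, with $C$ independent of $\ve$.

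Let $Z\subset K$ be the set where one of the equations $l_i-4\mu\delta=c\delta\rho_Q$ holds. Over $K\setminus Z$ the jet of $\Psi_2$ is within $O(\delta)$ of $\mathcal F$. Over $Q\setminus(W\cup Z)$ it is within $O(\delta)$ of one of the forms $\sum\pm a_i^Ql_i^2$, since the intervals $[4\mu\delta-2\delta,4\mu\delta+2\delta]$ cover the line. By Steps 1 and 2, for small $\delta$ there is $\eta'>0$ such that $J(\Psi_1+\Psi_2)$ stays at distance at least $\eta'$ from $\Sigma$ over all of $K\setminus Z$.

\emph{Step 4: the remaining hypersurfaces.} For small $\delta$ the functions $l_i-c\delta\rho_Q$ have no critical points on $\R^k$. So $Z$ is a finite union of compact subsets of $(k-1)$-dimensional submanifolds, and is good. By \eqref{eq:correct} there is $\Psi_3$ with $\|\Psi_3\|<\min(\eta',\ve)$ such that $J(\Psi_1+\Psi_2+\Psi_3)$ avoids $\Sigma$ over $Z$. By Step 3 it avoids $\Sigma$ over $K\setminus Z$ as well. Its norm is at most $(C+2)\ve+O(\delta)$, so $K$ is good.
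\end{proof}

\subsection{A universal angle}

For a Riemannian manifold $L$ we give $TL\oplus T^*L$ the product metric.

\begin{proposition}\label{prop:uniform}
There is a constant $c_n>0$, depending only on $n$, with the following property. Let $L$ be any closed Riemannian $n$-manifold and $\gamma\subset TL\oplus T^*L$ any smooth Lagrangian subbundle. Then there are earthquake functions $\Phi$, with $|d\Phi|$ arbitrarily small, such that the graphs of all the forms \eqref{eq:planes} make an angle greater than $c_n$ with $\gamma$. If $\gamma=T^*L$ near a closed set $A$, we can take $\Phi=0$ near $A$.
\end{proposition}

\begin{proof}
By Nash's theorem \cite{Na}, there is $N=N(n)$ such that every closed smooth Riemannian $n$-manifold has a smooth isometric embedding in $\R^N$. Let $G$ be the closed manifold of pairs $(V,\Gamma)$, where $V\subset\R^N$ is an $n$-plane and $\Gamma\subset V\oplus V^*$ is Lagrangian. Put $Y=G\times T^N$, with coordinate $\theta$ on $T^N=\R^N/\mathbb Z^N$.

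Let $\Sigma$ consist of the $2$-jets of functions $u$ at points $(V,\Gamma,\theta)$ such that the graph of $(\partial_\theta^2u)|_V$ is not transverse to $\Gamma$. The quadratic forms on $V$ with graph transverse to $\Gamma$ are dense, so $\Sigma$ is thin. Lemma \ref{lem:gp} gives a datum $\Psi=(f;\phi_j)$ on $Y$ which avoids $\Sigma$ and whose branches $u$ satisfy $|\partial_\theta^2u|\le1/2$. Since $J\Psi$ is compact, there is $0<c_n<\pi/4$ such that
\[
\angle\big(\operatorname{graph}(\partial^2_\theta u)|_V,\ \Gamma\big)\ge2c_n
\]
for every branch at every point. So far all choices depend only on $n$.

Given $L$ and $\gamma$, choose an isometric embedding $F:L\to\R^N$ and define $z:L\to G$ by $z(x)=(dF(T_xL),\gamma_x)$. Put $y_\delta=(z,F/\delta):L\to Y$ and consider the datum
\[
\Psi^\delta=(\delta^2f\circ y_\delta;\ \delta\,\phi_j\circ y_\delta)
\]
on $L$. Its branches at $x$ are the functions $\delta^2u\circ y_\delta$, with $u$ a branch of $\Psi$ at $y_\delta(x)$. Their $1$-jets are $O(\delta)$ and their covariant Hessians are $dF^*(\partial_\theta^2u)+O(\delta)$. As $dF$ is isometric, for small $\delta$ the graphs of these Hessians make an angle greater than $c_n$ with $\gamma$. We conclude by (D3).

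In the relative case, first replace $\Psi^\delta$ by $\chi^2\Psi^\delta$. Here $0\le\chi\le1$ vanishes near $A$ and equals $1$ outside an open set $U$ on which $\gamma=T^*L$. Over $U$ the new Hessians have norm at most $1/2+O(\delta)<1$, so their graphs make an angle greater than $\pi/4$ with $\gamma$. Elsewhere they change by $O(\delta)$. The constants in (D3) being positive, we get $\Phi=0$ near $A$.
\end{proof}

\section{Approximation of continuous fields}\label{sec:field}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We may assume that $\tau$ is smooth, keeping $\tau=TL$ near $A$ in the relative case. The orthogonal complement $\nu$ of $\tau$ is Lagrangian. For $s>0$ define a metric on $TM|_L$ by
\[
|u+w|_s^2=s|u|^2+s^{-1}|w|^2,\qquad u\in\tau,\quad w\in\nu.
\]
It is the pullback of the original metric by a symplectic automorphism, so it is compatible with $\omega$. Let $\mathcal K_s$ be the compact set of Lagrangian planes along $L$ which make an angle at least $c_n$ with $\nu$ in this metric. A vector $u+w$ in such a plane satisfies $|w|_s\le\cot(c_n)\,|u|_s$, that is,
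\[
|w|\le s\cot(c_n)\,|u|.
\]
Since $c_n$ does not depend on $s$, we can fix $s$ so small that $\mathcal K_s\subset\cR$.

Give $L$ the metric induced by $|\cdot|_s$. Choose a Weinstein neighborhood whose cotangent fibres are $|\cdot|_s$-orthogonal to $L$; any Lagrangian complement of $TL$ can be realized in this way. By compatibility, the resulting identification of $TL\oplus T^*L$ with $(TM|_L,|\cdot|_s)$ is an isometry. In the relative case it identifies $T^*L$ with $\nu$ near $A$.

Apply Proposition \ref{prop:uniform} with $\gamma=\nu$. As $|d\Phi|\to0$, the tangent planes of the graph of $d\Phi$ accumulate only on $\mathcal K_s$. So this graph is eventually $\cR$-directed.

It remains to pass to the Weinstein neighborhood fixed at the outset. The two neighborhoods differ by a germ of symplectomorphism $h$ of $T^*L$ which fixes $L$ pointwise. Let $m_t$ denote fibrewise multiplication by $t$. The germs $h_t=m_t^{-1}hm_t$ extend smoothly to $h_0=\mathrm{id}$. They form a symplectic isotopy fixing $L$, which is therefore Hamiltonian near $L$, and we cut it off. Now perform the earthquake in the original neighborhood and follow it by $h_t$. The endpoint is the Lagrangian found above, and the size tends to zero with $|d\Phi|$.
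\end{proof}

\section{Approximation of tectonic fields}\label{sec:tectonic}

To produce prescribed jumps, we apply a piecewise smooth symplectic map to a Lagrangian given by Theorem \ref{thm:field}. We first show that this operation stays within the class of ridgy isotopies.

\subsection{Ambient earthquakes}

For a smooth function $g$ on an open subset of $M$, let $T_g$ be the time one map of the locally Lipschitz vector field $g^+X_g$, where it is defined. It is injective and preserves $g$. It is the identity on $\{g\le0\}$, and the time one map of the Hamiltonian $g^2/2$ on $\{g\ge0\}$. We say that $g$ is \emph{transverse} to a ridgy Lagrangian if $0$ is a regular value of its restriction to each stratum.

In a family $\Lambda_t$ of ridgy Lagrangians, we say that \emph{the strata move with speed less than $v$} if every point of every $\Lambda_{t_0}$ is the value at $t_0$ of a smooth path $y(t)\in\Lambda_t$ of points of constant order with $|\dot y(t_0)|<v$.

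\begin{lemma}\label{lem:extension}
Let $\Lambda$ be a compact ridgy Lagrangian. Let $g_t$, $t\in[0,1]$, be a smooth family of functions transverse to $\Lambda$, with $T_{g_t}$ defined on $\Lambda$. Then each $\Lambda_t=T_{g_t}(\Lambda)$ is ridgy, and there is a compactly supported Hamiltonian isotopy carrying $\Lambda_0$ to $\Lambda_t$. If the strata move with speed less than $v$, the isotopy can be chosen to move the points of $\Lambda_0$ with speed less than $v$.
\end{lemma}

\begin{proof}
We claim that near any $(t_0,y)$ with $y\in\Lambda_{t_0}$ there is a smooth family of Darboux charts in which $\Lambda_t$ is a fixed model. By injectivity and compactness, only a neighborhood of the preimage of $y$ in $\Lambda$ matters. If $g_{t_0}(y)\ne0$, then $T_{g_t}$ is smooth there and the claim is clear.

Otherwise $y\in\Lambda$. By transversality there are Darboux coordinates in which $\Lambda=R_{k,n-1}\times\{p_n=0\}$ and $\partial g_t/\partial q_n\ne0$. Then $X_{g_t}$ is transverse to the hypersurface $\Pi=\{p_n=0\}$. A nearby point is reached from a unique point of $\Pi$ by flowing along $X_{g_t}$ for a short time $b$. Let $z\in T^*\R^{n-1}$ be the projection of this starting point, and let $a=g_t$. In the coordinates $(z,a,b)$ the form $\omega$ is invariant under $\partial_b$, satisfies $\iota_{\partial_b}\omega=da$, and restricts on $\{b=0\}$ to the standard form $\omega_z$. Hence $\omega=\omega_z+db\wedge da$. Moreover $\Lambda=R_{k,n-1}\times\{b=0\}$ and $T_{g_t}(z,a,b)=(z,a,b+a^+)$. So $\Lambda_t=R_{k,n-1}\times\{b=a^+\}$, which is linearly symplectomorphic to $R_{k+1,n}$. This proves the claim.

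Compose the charts with translations along the stratum, so that their centres follow the given path $y(t)$. The family of charts is then generated by a local Hamiltonian $H_t^\alpha$ with $|X_{H_t^\alpha}|<v$ near $(t_0,y)$.

To compare these Hamiltonians, define $k_t:\Lambda_t\to\R$ to be $0$ on $\{g_t\le0\}$ and
\[
k_t=\int_0^1(g_t\dot g_t)\circ\exp(-u\,g_tX_{g_t})\,du\qquad\text{on }\{g_t\ge0\}.
\]
The integral is the Hamiltonian generating the path $t\mapsto\exp(g_tX_{g_t})$. It vanishes on $\{g_t=0\}$, so $k_t$ is continuous. On the smooth part of $\Lambda_t$ both $H_t^\alpha$ and $k_t$ generate the same deformation, so their difference is locally constant there. By continuity it is constant on the whole local model. After adding a function of $t$ we have $H^\alpha_t=k_t$ on $\Lambda_t$.

Put $H_t=\sum\chi_\alpha H_t^\alpha$, using a partition of unity in $(t,y)$ near the compact set $\bigcup_t\{t\}\times\Lambda_t$. The $H_t^\alpha$ agree on $\Lambda_t$, so $X_{H_t}=\sum\chi_\alpha X_{H_t^\alpha}$ there, and this vector has length less than $v$. Finally $H_t-H_t^\alpha$ vanishes on each Lagrangian quadrant of the local model. Its vector field is therefore tangent to each quadrant and to their intersections, which are the faces of the quadrants. Its flow preserves the model, and so the flow of $H_t$ carries $\Lambda_0$ to $\Lambda_t$.
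\end{proof}

\begin{lemma}\label{lem:compose}
Let $\Lambda$ be the endpoint of a ridgy isotopy of $L$ of size less than $\ve$. Let $g$ be transverse to $\Lambda$, with $T_g$ defined on $\Lambda$ and $|gX_g|<v$. Then $T_g(\Lambda)$ is the endpoint of a ridgy isotopy of $L$ of size less than $\ve+v$.
\end{lemma}

\begin{proof}
Write $\Lambda=h_1(\operatorname{graph}d\Phi)$, with $\Phi$ as in \eqref{eq:quake} and $h_t$ Hamiltonian. Use $h_1$ to identify a neighborhood of $\Lambda$ with an open subset of $T^*L$. We first deform $g$ to a function of $q$ alone.

Let $\zeta$ be a smooth function equal to $\frac12(t^+)^2$ for $|t|\ge1$, and put
\[
\Phi_r=f+\sum_jr^2\zeta(\phi_j/r),\qquad \hat g(q,p)=g(q,d\Phi_r(q)).
\]
As $r\to0$ we have $\hat g\to g$ uniformly on $\Lambda$. Near a point of $\Lambda\cap\{g=0\}$, transversality provides a vector field $\xi$ on $L$ which annihilates those $\phi_j$ that vanish at the point, and along which $g(q,d\Phi(q))$ has positive derivative. It is tangent to all nearby strata. Near the point $\xi\hat g$ converges uniformly to this derivative, because $\xi$ annihilates the factors $r\zeta'(\phi_j/r)$ in $d\Phi_r$ for those $j$, and the other terms of $\Phi$ are unchanged there for small $r$.

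Cover $\Lambda\cap\{g=0\}$ by finitely many such neighborhoods. For small $r$ all the functions $g_u=(1-u)\hat g+ug$, $0\le u\le1$, are transverse to $\Lambda$. Moreover a zero of $g_u$ on a stratum can be followed with velocity $-(g-\hat g)\,\xi/(\xi g_u)$, which tends to zero with $r$.

Fix a small $r$, and then take $\sigma>0$ small. The map $T_{\sigma\hat g}$ is a fibrewise translation, and $T_{\sigma\hat g}(\Lambda)$ is the graph of the differential of
\[
\Phi+\tfrac12\big((\sigma\hat g)^+\big)^2.
\]
By transversality this is an earthquake function. Together with $h_t$ it defines a ridgy isotopy of size less than $\ve$. We continue it by applying Lemma \ref{lem:extension} twice.

First use the family $\sigma g_u$. The strata in $\{g_u=0\}$ move arbitrarily slowly by the choice of $r$, and the others move with speed $O(\sigma^2)$. So we reach $T_{\sigma g}(\Lambda)$ with size still less than $\ve$. Then use the family $\sqrt t\,g$, $\sigma^2\le t\le1$. Here $T_{\sqrt t g}$ is the time $t$ flow of $g^+X_g$, so the strata move with speed less than $v$.
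\end{proof}

\subsection{Hamiltonians with prescribed directions}

Across $\{g=0\}$ the differential of $T_g$ jumps by the transvection $v\mapsto v+\omega(X_g,v)X_g$. We thus need functions whose values and Hamiltonian vector fields are prescribed independently. This is a case of holonomic approximation \cite{EM02} in which the wiggling must be Hamiltonian, and it has a short direct proof.

\begin{lemma}\label{lem:holonomic}
Let $\psi_j$ be continuous functions and $\ell_j$ continuous vector fields on a neighborhood of $L$ in $M$, $1\le j\le m$, and let $\eta>0$. There are a Hamiltonian isotopy from $L$ to some $L'$, moving the points of $L$ by less than $\eta$, and smooth functions $\phi_j$ near $L'$, such that
\[
|\phi_j-\psi_j|<\eta,\qquad|X_{\phi_j}-\ell_j|<\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $\psi_j$ and $\ell_j$ are smooth. Near $L$ write
\[
\omega(\ell_j,\cdot)-d\psi_j=\sum_ia_{ji}\,dF_i
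\]
with finitely many smooth functions $a_{ji}$, $F_i$. It suffices to find $L'$, and functions $u_i$ near $L'$, for which $|u_i-F_i|$ and $|du_i|$ are arbitrarily small. Indeed, we can then take
\[
\phi_j=\psi_j+\sum_ia_{ji}(F_i-u_i).
\]
The estimates on $u_i$ persist on a neighborhood of $L'$, within which any further isotopy can be made. So we may treat one function $F=F_i$ at a time.

Write $F$ also for $F|_L$. In a Weinstein neighborhood let $L'$ be the graph of the differential of $K\delta^2\cos(F/\delta)$, where $K$ is large and fixed and $\delta\to0$. It is reached by a fibrewise translation of size $O(\delta)$. Its tangent vectors are the $(v,Bv)$ with $v\in TL$ and
\[
B=-K\cos(F/\delta)\,dF^2+O(\delta).
\]
Choose a smooth $2\pi$-periodic function $w$ with $w'=-1$ wherever $|\cos|\le1/2$. Define $u=F+\delta\,w(F/\delta)$ on $L'\cong L$, so that $du=(1+w'(F/\delta))\,dF$. This vanishes unless $|\cos(F/\delta)|>1/2$, and in that case
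\[
K\,dF(v)^2\le2|B(v,v)|+O(\delta)|v|^2\le(1+O(\delta))\big(|v|^2+|Bv|^2\big).
\]
So for small $\delta$ the norm of $du$ on $TL'$ is at most $CK^{-1/2}$, with $C$ independent of $K$. Also $u$ is within $O(\delta)$ of the ambient function $F$. Extend $u$ off $L'$ with zero normal derivative.
\end{proof}

\subsection{Realization of the jumps}

\begin{proof}[Proof of Theorem \ref{thm:tectonic}]
Let $(\tau,\psi_j,\ell_j)$ be the tectonic field. On a tubular neighborhood of $L$ the symplectic bundle $TM$ is isomorphic to the pullback of $TM|_L$. We use this to extend the field, keeping $\omega(\ell_i,\ell_j)=0$. Given $\eta>0$, take $L'$ and $\phi_j$ from Lemma \ref{lem:holonomic}. For small $\sigma>0$ and $c\in\R^m$ put
\[
g_j=\sigma\tanh\frac{\phi_j-c_j}{\sigma},\qquad T=T_{g_m}\circ\dots\circ T_{g_1}.
\]
Since $|g_jX_{g_j}|=O(\sigma)$, the map $T$ is defined on a fixed neighborhood of $L'$ and moves points by $O(\sigma)$. Define continuous functions of $(y,c)$ by
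\[
t_j(y,c)=\sigma^{-1}\big(\phi_j(T_{g_{j-1}}\circ\dots\circ T_{g_1}(y))-c_j\big).
\]
We compare nearby tangent spaces in finitely many fixed charts. We write $\approx$ for equality up to an error $C\eta+o(1)$, where $C$ is independent of $\eta$ and $\sigma$, and $o(1)\to0$ as $\sigma\to0$ with $\eta$ fixed.

\emph{The differential of $T$.} Let $\beta=\frac12\tanh^2$. Its derivatives are bounded and $\beta''(0)=1$. At a point where $t=(\phi_j-c_j)/\sigma\ge0$, the map $T_{g_j}$ follows the flow of $X_{\phi_j}$ for time $\sigma\beta'(t)$. Its differential on this side is therefore
\[
v\mapsto v+\beta''(t)\,\omega(X_{\phi_j},v)\,X_{\phi_j}+O(\sigma)|v|,
\]
while on the side $t\le0$ it is the identity. Hence every composite $dT$ of one-sided differentials, starting at $y$, satisfies
\begin{equation}\label{eq:dT}
dT\approx S\big(e_1\beta''(t_1),\dots,e_m\beta''(t_m)\big)
\end{equation}
for some $e$ admissible for $(t_j(y,c))_j$.

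\emph{The continuous correction.} Put $b(t)=1-\beta''(t)$ for $t\ge0$ and $b(t)=0$ for $t\le0$. This function is bounded and continuous, and for admissible $e$
\begin{equation}\label{eq:cancel}
e_j\beta''(t_j)+b(t_j)=e_j.
\end{equation}
Define a continuous Lagrangian field near $L'$ by
\[
\tau'_y=S\big(b(t_1(y,0)),\dots,b(t_m(y,0))\big)\,\tau_y.
\]
Pull $\tau'$ back to $L$ by the Hamiltonian isotopy of Lemma \ref{lem:holonomic}. Apply Theorem \ref{thm:field} to it with sufficiently small size, and follow the result by that isotopy. We obtain a ridgy isotopy of size less than $2\eta$ whose endpoint $\Lambda_0$ lies arbitrarily near $L'$ and has tangent planes within $\eta$ of $\tau'$.

\emph{Conclusion.} By Sard's theorem choose $c_1,\dots,c_m$ successively so that $g_j$ is transverse to $\Lambda_{j-1}$, and put $\Lambda_j=T_{g_j}(\Lambda_{j-1})$. We take them so small that $|c_j|<\eta$ and $|b(t_j(y,c))-b(t_j(y,0))|<\eta$ on $\Lambda_0$. By Lemma \ref{lem:compose}, $\Lambda_m=T(\Lambda_0)$ is the endpoint of a ridgy isotopy of $L$ of size at most $2\eta+O(\sigma)$.

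Each tangent plane of $\Lambda_m$ is $dT(P)$, for a tangent plane $P$ of $\Lambda_0$ at some point $y$. By \eqref{eq:dT}, \eqref{eq:cancel} and the additivity of $S$,
\[
dT(P)\approx S(e)\,\tau_y.
\]
For small $\sigma$, admissibility gives $e_j=1$ if $\psi_j(y)>3\eta$ and $e_j=0$ if $\psi_j(y)<-3\eta$. Now let $\eta\to0$, with $\sigma$ small in terms of $\eta$. The size tends to zero, and the tangent planes of $\Lambda_m$ accumulate only on planes of the tectonic field along $L$. So $\Lambda_m$ is eventually $\cR$-directed.

\emph{The relative case.} Since $\ell_j=0$ near $A$, we can arrange that $\psi_j=-1$ near $A$ without changing any plane. In Lemma \ref{lem:holonomic} take $a_{ji}$ and $F_i$ to vanish near $A$. Then $L$ is not moved there, $\phi_j=-1$ and $\tau'=TL$, so the relative form of Theorem \ref{thm:field} applies. All the functions fed into Lemma \ref{lem:extension} are negative near $A$, so its local Hamiltonians can be taken to be zero there.
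\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem \ref{thm:tectonic} shows that (2) implies (1). Conversely, let $\cR$ be a neighborhood of $\mathcal K$, and fix a connection on $TM$ preserving $\omega$. By compactness there are a smaller neighborhood $\cR'$ and a small $\ve>0$ such that parallel transport along paths of length less than $\ve$ takes $\cR'$ into $\cR$. Take a ridgy isotopy of size less than $\ve$ with $L_1$ $\cR'$-directed. Its tangent planes form a tectonic field in the pullback of $TM$ under $L\to L_1$. Transport along the short geodesics back to $L$ turns it into a tectonic field along $L$ with planes in $\cR$.
\end{proof}

\section{The order of the ridges}\label{sec:order}

\subsection{The obstruction}

We prove the first assertion of Theorem \ref{thm:order}. Let $L_1=h_1(\operatorname{graph}d\Phi)$. Pull $\gamma$ back by $h_1$ and restrict it to the graph. This gives a subbundle $\gamma'\subset TL\oplus T^*L$ transverse to the graphs of all the forms \eqref{eq:planes}. It is isomorphic to $\gamma|_L$, since the parametrization of $L_1$ is homotopic to the inclusion of $L$.

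At most $k$ of the $\phi_j$ vanish at any point. By compactness there is $\sigma>0$ such that at any point at most $k$ of them satisfy $|\phi_j|\le2\sigma$. Choose a continuous function $s$ equal to $0$ on $(-\infty,-\sigma]$ and to $1$ on $[\sigma,\infty)$. Choose also a cut-off function $\chi$ equal to $1$ on $[-\sigma,\sigma]$ and supported in $[-2\sigma,2\sigma]$. Put
\[
B=B_0+\sum_{j=1}^ms(\phi_j)\,d\phi_j^2,\qquad
\alpha_i=\sum_{j=1}^mj^{\,i}\,\chi(\phi_j)\,d\phi_j\quad(0\le i<k).
\]
We claim that the continuous bundle map
\[
\gamma'\to T^*L\oplus\R^k,\qquad(v,p)\mapsto\big(p-Bv,\ \alpha_0(v),\dots,\alpha_{k-1}(v)\big)
\]
is injective. Let $(v,p)$ lie in its kernel. At most $k$ of the numbers $\chi(\phi_j)\,d\phi_j(v)$ are nonzero, and they satisfy a Vandermonde system of $k$ equations, so they all vanish. Thus $d\phi_j(v)=0$ whenever $|\phi_j|\le\sigma$. For the other $j$ we have $s(\phi_j)=e_j$, for any admissible $e$. Hence $(v,p)=(v,Bv)$ lies in the graph of one of the forms \eqref{eq:planes}, and is zero by transversality. The cokernel is the required bundle $E$.

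\subsection{An example requiring order $n$}

Let $L=S^1\times\R P^{n-1}$, with $S^1=\R/2\pi\mathbb Z$, and let $M=T^*L$. Write $\xi$ for the tautological line bundle of $\R P^{n-1}$ and $\mu$ for the M\"obius bundle of $S^1$, both pulled back to $L$. Then $TL\cong\R\oplus T\R P^{n-1}\cong\xi^{\oplus n}$, and we choose a metric making this sum orthogonal. Identify $TM|_L$ with $TL\otimes\mathbb C$ and put
\[
\gamma_{(\theta,x)}=e^{i\theta/2}\xi\oplus i\,\xi^{\oplus(n-1)}.
\]
This Lagrangian field extends over $M$, which retracts onto $L$. It meets $TL$ in a line where $\theta=0$ and is transverse to $TL$ elsewhere. As a bundle, $\gamma|_L\cong(\xi\otimes\mu)\oplus\xi^{\oplus(n-1)}$.

Put $a=w_1(\xi)$ and $b=w_1(\mu)$, so that $H^*(L;\mathbb Z/2)=(\mathbb Z/2)[a,b]/(a^n,b^2)$. If $TL\oplus\R^k\cong\gamma|_L\oplus E$, then
\[
w(E)=\frac{1+a}{1+a+b}=1+b\,(1+a+\dots+a^{n-1}).
\]
Thus $w_n(E)=ba^{n-1}\ne0$, and $k\ge n$. This completes the proof of Theorem \ref{thm:order}. \qed

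\end{document}
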